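\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DGInj}{DGInj}
\DeclareMathOperator{\DGProj}{DGProj}
\newcommand{\cat}{\mathbf}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hfp}{\mathrm{hfp}}
\newcommand{\Hqe}{\mathsf{Hqe}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Cdg}{\mathsf{C}_{\mathrm{dg}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fp}{\mathsf{mod}}
\newcommand{\hproj}{\textup{h-proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
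\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[t-structures from derived injectives]{A short proof of the reconstruction of t-structures from derived injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dg-categories, t-structures, derived injectives, twisted complexes}

\begin{document}

\begin{abstract}
Genovese, Lowen and Van den Bergh showed that a pretriangulated dg-category with a non-degenerate left bounded t-structure, enough derived injectives and suitable countable products is quasi-equivalent to the bounded below twisted complexes on its derived injectives. We give a short proof of this theorem and of the construction and correspondence theorems that accompany it. Only dg-modules are resolved. The dg-category to be reconstructed enters through its homotopy category and its restricted Yoneda functor, and one argument proves that this functor is both fully faithful and essentially surjective.
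\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deforming a dg-category along a Hochschild cocycle usually produces curvature. In the presence of a good t-structure one can avoid this by deforming only the derived injective objects, and then rebuilding the category from them \cite{GLV2,GLSV}. The rebuilding rests on the main results of Genovese, Lowen and Van den Bergh in \cite{GLV}. The purpose of this paper is to give a short and elementary proof of those results.

\medskip

The model is the abelian case \cite{LV}. An abelian category with enough injectives is equivalent to $\fp(\cat E^{\op})^{\op}$, where $\cat E$ is its category of injectives and $\fp$ stands for finitely presented right modules. The categories $\cat E$ which arise in this way are those that are additive, Karoubian and left coherent.

For the triangulated version we work over a field $\cat k$. Let $\cat T$ be a triangulated category with a t-structure, and let $I$ be injective in the heart $\cat T^\heartsuit$. A \emph{derived injective} attached to $I$ is an object of $\cat T$ representing $\cat T^\heartsuit(H^0(-),I)$. There are \emph{enough derived injectives} if the heart has enough injectives and such an object exists for each of them. The t-structure is \emph{closed under countable products} if $\cat T_{\geq0}$ has countable products. For a pretriangulated dg-category $\cat A$ these terms refer to $\cat T=H^0(\cat A)$, and $\DGInj(\cat A)$ is the full dg-subcategory of derived injectives.

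A dg-category $\cat J$ is \emph{left homotopically locally coherent} (left hlc) if it has no cohomology in positive degrees, $H^0(\cat J)$ is additive and left coherent, and all the left $H^0(\cat J)$-modules $H^i(\cat J(J,-))$ are finitely presented. We write $\Tw^+(\cat J)=\Tw^-(\cat J^{\op})^{\op}$ for its bounded below twisted complexes. We write $\hproj^-(\cat J^{\op})^{\hfp}$ for the h-projective left dg-modules whose cohomology is bounded above and finitely presented in each degree.

\medskip

The following four statements are Proposition 1.1 and Theorems 1.2--1.4 of \cite{GLV}. As in that paper, the proofs are written for derived projectives, and the statements here follow by passing to opposite categories.

\begin{prop}[Dual of Proposition \ref{prop:hlc}]
If a pretriangulated dg-category $\cat A$ has a t-structure with enough derived injectives, then $\cat J=\DGInj(\cat A)$ is left hlc and $H^0(\cat J)$ is Karoubian.
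\end{prop}

\begin{thm}[Construction; dual of Theorem \ref{thm:construction}]
Suppose that $\cat J$ is left hlc and $H^0(\cat J)$ is Karoubian. Totalisation is a quasi-equivalence from $\Tw^+(\cat J)$ to the opposite of $\hproj^-(\cat J^{\op})^{\hfp}$. It gives $\Tw^+(\cat J)$ a non-degenerate left bounded t-structure with heart $\fp(H^0(\cat J)^{\op})^{\op}$ and enough derived injectives. Up to isomorphism in the homotopy category, the derived injectives are the objects of $\cat J$. This t-structure is closed under countable products whenever $H^0(\cat J)$ has countable products.
\end{thm}

\begin{thm}[Reconstruction; dual of Theorem \ref{thm:reconstruction}]
Suppose that a pretriangulated dg-category $\cat A$ has a t-structure which is non-degenerate, left bounded, closed under countable products and has enough derived injectives. Put $\cat J=\DGInj(\cat A)$. Then $A\mapsto\cat A(A,-)|_{\cat J}$ induces a t-exact quasi-equivalence between $\cat A^{\op}$ and $\hproj^-(\cat J^{\op})^{\hfp}$. Hence $\cat A$ is quasi-equivalent to $\Tw^+(\cat J)$.
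\end{thm}

The functorial statement involves two categories built from the homotopy category $\Hqe$ of small dg-categories.
\begin{itemize}
\item $\Hqe^{\mathrm{DGInj}}$ consists of the left hlc dg-categories with Karoubian $H^0$, and of those $F\colon\cat J\to\cat J'$ in $\Hqe$ for which every module $H^0(\cat J')(J',F(-))$ is finitely presented.
\item $\Hqe^{\mathrm{t+}}$ consists of the pretriangulated dg-categories equipped with a non-degenerate left bounded t-structure having enough derived injectives, and of those morphisms in $\Hqe$ which admit a t-exact left adjoint.
\end{itemize}
A subscript $\Pi$ selects the full subcategory on which $H^0(\cat J)$, respectively the t-structure, is closed under countable products.

\begin{thm}[Correspondence; dual of Theorem \ref{thm:correspondence}]
The construction $\Tw^+$ is a fully faithful functor $\Hqe^{\mathrm{DGInj}}\to\Hqe^{\mathrm{t+}}$. It restricts to an equivalence $\Hqe^{\mathrm{DGInj}}_\Pi\simeq\Hqe^{\mathrm{t+}}_\Pi$, whose inverse is $\DGInj$.
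\end{thm}

We describe the simplification in the projective language, writing $\cat Q$ for the derived projectives and $Y$ for the restricted Yoneda functor. The proof in \cite{GLV} straightens morphisms of twisted complexes by a double induction. It then builds resolutions inside $\cat A$, which calls for homotopy colimits at the dg level and a study of their t-cohomology. Full faithfulness and essential surjectivity are proved separately, and the correspondence comes from a computation with adjoint bimodules. These steps are replaced as follows.
\begin{itemize}
\item After truncating $\cat Q$ there is nothing to straighten. Twisted complexes are semi-free modules with finitely many generators in each degree, and resolutions are obtained by killing cocycles.
\item Given a module $M$, an ordinary triangulated homotopy colimit $A$ corepresents $\Hom(M,Y(-))$, by the five lemma. This universal property by itself forces $M\to YA$ to be invertible. Both halves of the reconstruction theorem follow at once.
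\item A functor is determined by its restriction to $\cat Q$ because the cone of the comparison map lies in arbitrarily negative degrees.
\end{itemize}
No result of \cite{GLV} is used. The outside input is the general background listed in \S\ref{sec:prelim}.

\medskip

The individual tools are known, and what we contribute is the shorter route through them. Approximation by stupid truncations is already central to \cite{GLV}. Truncating $\cat Q$, and making its coproducts strict so as to form coproducts of twisted complexes termwise, are devices used by Genovese \cite{Gen-unb} for unbounded twisted complexes. Lemma \ref{lem:orth} is the known description of derived projectives as Ext-projectives; see \cite{GRG,Bonfert} and \cite[\S7.2.2]{HA}. The reconstruction argument adapts Keller's d\'evissage \cite{Keller}, with the homotopy colimits of \cite{BN}, to a functor that need not preserve coproducts. The uniqueness argument combines the Eilenberg--Watts map with the way-out principle of \cite[I.7]{RD}.

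There are closely related results for $\infty$-categories. Lurie proves a universal property of $\D^-$ and studies almost perfect modules over coherent ring spectra \cite[\S\S1.3.3, 7.2.4]{HA}; see also \cite{Stefanich}. Nikolaus and P\"utzst\"uck \cite{NP} show that the connective part of a left complete weight structure is obtained from its heart by freely adjoining geometric realisations. Their theorem is the closest general counterpart of reconstruction that we know. To reach the statements above from it, one would still have to produce the weight structure, treat coherence and countable products, and compare with $\cat k$-linear twisted complexes and with $\Hqe$. The direct proof below uses neither $\infty$-categories nor weight structures.

\section{Preliminaries}\label{sec:prelim}

Everything is $\cat k$-linear. Dg-categories are small, apart from categories of modules, and modules are right modules unless we say otherwise.

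\subsection{Dg-modules}\label{ss:modules}
We use the following facts from \cite{Keller}. Let $\Cdg(\cat Q)$ be the dg-category of dg-modules over $\cat Q$, let $\D(\cat Q)$ be the derived category, and put $h_Q=\cat Q(-,Q)$. The h-projective modules form a dg-category $\hproj(\cat Q)$ with homotopy category $\D(\cat Q)$. A semi-free module $X$ is h-projective, and $X\otimes_{\cat Q}-$ preserves quasi-isomorphisms. Every module has an h-injective resolution, and products of h-injective modules are h-injective.

For a dg-functor $F\colon\cat Q\to\cat Q'$, the restriction $\Res_F$ has a left adjoint $\Ind_F$, with $\Ind_Fh_Q=h_{FQ}$. If $F$ is a quasi-equivalence, the two functors induce inverse equivalences of derived categories. A dg-functor between pretriangulated dg-categories induces an exact functor on $H^0$.

A \emph{homotopy colimit} of a sequence $M_0\to M_1\to\cdots$ in a triangulated category is a cone of the map $1-\mu$ on $\coprod_pM_p$, where $\mu$ is given by the transition maps. An increasing union of dg-submodules is their homotopy colimit in $\D(\cat Q)$, since it is the cokernel of the injective map $1-\mu$.

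\subsection{Quasi-functors}\label{ss:qfun}
Morphisms in $\Hqe$ are isomorphism classes of quasi-functors, and each can be written as $Fu^{-1}$ with $F$ a dg-functor and $u$ a quasi-equivalence. We need three standard facts. For the first two see \cite{Toen,CS}, and for the third see \cite{Gen-adj}.
\begin{enumerate}
\item[(Q1)] Let $i\colon\cat B\to\cat B'$ be quasi-fully faithful. A morphism $\cat A\to\cat B'$ in $\Hqe$ whose $H^0$ lands in the essential image of $H^0(i)$ factors uniquely through $i$.
\item[(Q2)] Let $\cat B$ be a full dg-subcategory of $\hproj(\cat Q)$. Morphisms $\cat A\to\cat B$ in $\Hqe$ correspond bijectively to quasi-isomorphism classes of dg-functors $\cat A\to\Cdg(\cat Q)$ whose values are quasi-isomorphic to objects of $\cat B$. The bijection respects precomposition with dg-functors, and the induced functors $H^0(\cat A)\to\D(\cat Q)$.
\item[(Q3)] Let $T\colon\cat A\to\cat B$ be a dg-functor. If each module $\cat B(T(-),B)$ is quasi-isomorphic to a representable one, then the bimodule $\cat B(T(-),-)$ is a quasi-functor right adjoint to $T$. Adjunctions of quasi-functors compose and induce adjunctions on $H^0$, and an isomorphism in $\Hqe$ is adjoint to its inverse.
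\end{enumerate}

\subsection{t-structures and coherence}\label{ss:tstr}
We use cohomological indexing. A t-structure on $\cat T$ is \emph{right bounded} if $\cat T=\bigcup_n\cat T_{\leq n}$, and \emph{non-degenerate} if $\bigcap_n\cat T_{\leq n}=\bigcap_n\cat T_{\geq n}=0$. In the non-degenerate case, both aisles are detected by the vanishing of cohomology objects \cite[1.3.7]{BBD}. The t-structure is \emph{closed under countable coproducts} if $\cat T_{\leq0}$ has them. They are then coproducts in $\cat T$, because the inclusion of $\cat T_{\leq0}$ is a left adjoint.

Call $\cat Q$ \emph{strictly nonpositive} if its Hom complexes vanish in positive degrees. If only their cohomology vanishes there, truncating them gives a strictly nonpositive dg-category $\tau_{\leq0}\cat Q$, and the inclusion $\tau_{\leq0}\cat Q\to\cat Q$ is a quasi-equivalence. In this situation $\D(\cat Q)$ has its \emph{standard t-structure}, whose aisles are defined by the vanishing of cohomology and whose heart is $\Mod(H^0(\cat Q))$. Over $\tau_{\leq0}\cat Q$ its truncations are those of complexes, applied objectwise; compare \cite[\S2.1]{Amiot}.

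For an additive category $\cat C$, the subcategory $\fp(\cat C)$ of $\Mod(\cat C)$ is closed under cokernels and extensions. It is closed under kernels exactly when $\cat C$ has weak kernels, and $\cat C$ is then called \emph{coherent} \cite[Lemma 1]{Krause}. In that case $\fp(\cat C)$ is abelian with enough projectives, namely the retracts of representables.

\section{Twisted complexes and their stupid filtration}\label{sec:tw}

\subsection{Bounded above twisted complexes}

\begin{defin}
Let $\cat Q$ be strictly nonpositive. A \emph{twisted complex with terms in degrees $\leq m$} is a family $(X_i)_{i\leq m}$ of finite direct sums of representables, together with a degree one endomorphism $q$ of $\bigoplus_iX_i[-i]$ such that $dq+q^2=0$. We identify it with the dg-module $X=(\bigoplus_iX_i[-i],d+q)$. As $m$ varies, these modules form a full dg-subcategory $\Tw^-(\cat Q)$ of $\Cdg(\cat Q)$.
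\end{defin}

This dg-category contains $\cat Q$ and is closed under shifts and cones. By the Yoneda lemma, the morphisms of degree $r$ are the matrices
\begin{equation}\label{eq:matrix}
\Hom^r(X,Z)=\prod_{i,j}\cat Q^{\,i-j+r}(X_i,Z_j).
\end{equation}
Here only finitely many $j$ contribute for each $i$, because $j\geq i+r$ and $Z$ is bounded above. In particular $q$ strictly raises the index $i$. Thus $\sigma_{\geq-p}X=\bigoplus_{i\geq-p}X_i[-i]$ is a dg-submodule of $X$, and the following properties hold.
\begin{enumerate}
\item[(F1)] $\sigma_{\geq-p}X$ is a finite iterated extension of the modules $X_i[-i]$ with $i\geq-p$.
\item[(F2)] $X/\sigma_{\geq-p}X$ is a twisted complex with terms in degrees $\leq-p-1$. As a module it is therefore concentrated in those degrees.
\item[(F3)] $X$ is the union of the $\sigma_{\geq-p}X$. Hence it is semi-free, and it is their homotopy colimit.
\end{enumerate}

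If $\cat Q$ merely has no cohomology in positive degrees, we put $\Tw^-(\cat Q)=\Tw^-(\tau_{\leq0}\cat Q)$. The \emph{totalisation} $\Tot\colon\Tw^-(\cat Q)\to\hproj(\cat Q)$ is induction along $\tau_{\leq0}\cat Q\to\cat Q$. A dg-functor $F$ induces a dg-functor $\Tw^-(F)$, which applies $F$ to terms and to matrix entries. For strictly nonpositive dg-categories this is the restriction of $\Ind_F$.

\begin{remark}
This agrees with \cite[Definition 4.4]{GLV}, where one works over $\cat Q$ with \emph{one-sided} matrices, that is, matrices without entries of positive degree. To obtain Hom complexes, the condition must be imposed on both $f$ and $df$. It then says precisely that the entries of $f$ lie in $\tau_{\leq0}\cat Q$. For a one-sided $q$, the equation $dq+q^2=0$ already forces the entries of degree zero to be closed.
\end{remark}

\subsection{Resolutions over homotopically locally coherent dg-categories}

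\begin{defin}
A dg-module $M$ over $\cat Q$ is \emph{homotopically finitely presented} (hfp) if every $H^i(M)$ lies in $\fp(H^0(\cat Q))$. The dg-category $\cat Q$ is \emph{hlc} if it has no cohomology in positive degrees, $H^0(\cat Q)$ is additive and coherent, and all the $h_Q$ are hfp.
\end{defin}

Let $\cat Q$ be hlc. Since $\fp(H^0(\cat Q))$ is closed under kernels, cokernels and extensions, the hfp modules form a triangulated subcategory $\D(\cat Q)^{\hfp}$. So do the hfp modules with bounded above cohomology, which we denote by $\D^-(\cat Q)^{\hfp}$. Both are stable under truncation, so both inherit a non-degenerate t-structure with heart $\fp(H^0(\cat Q))$. The h-projective objects of the second one form $\hproj^-(\cat Q)^{\hfp}$.

\begin{prop}\label{prop:resolution}
Let $\cat Q$ be strictly nonpositive and hlc. Every twisted complex is hfp. Conversely, every hfp module $M\in\D(\cat Q)_{\leq m}$ is quasi-isomorphic to a twisted complex with terms in degrees $\leq m$.
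\end{prop}

\begin{proof}
By (F1) the module $\sigma_{\geq-p}X$ is hfp, and by (F2) it has the same cohomology as $X$ in degrees $>-p$. This proves the first claim.

For the converse we may take $m=0$. We construct twisted complexes $X^{(p)}$ with terms in degrees $-p,\dots,0$, and closed maps $f_p\colon X^{(p)}\to M$ whose cones $C_p$ lie in $\D(\cat Q)_{\leq-p-1}$. Start with $X^{(-1)}=0$.

Suppose that $f_{p-1}$ is given. Its cone $C_{p-1}=X^{(p-1)}[1]\oplus M$ is hfp and $H^0(\cat Q)$ is additive, so $H^{-p}(C_{p-1})$ is generated by the class of a single cocycle $(x,y)\in C_{p-1}(Q)^{-p}$. Thus $dx=0$ and $dy=-f_{p-1}(x)$. Form $X^{(p)}$ by adjoining to $X^{(p-1)}$ a copy of $h_Q[p]$ with generator $e$, and extend the differential and the map by
\[
de=-x,\qquad f_p(e)=y.
\]
In $C_p$ we have $d(e,0)=(x,y)$. So $C_p$ is the cone of the map $h_Q[p]\to C_{p-1}$ defined by $(x,y)$. This is a map in $\D(\cat Q)_{\leq-p}$ which is onto on $H^{-p}$, whence $C_p\in\D(\cat Q)_{\leq-p-1}$.

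The union of the $f_p$ is a map from a twisted complex to $M$. Its cone is $\bigcup_pC_p$, which is acyclic.
\end{proof}

\begin{coroll}\label{cor:tot}
Let $\cat Q$ be hlc.
\begin{enumerate}
\item $\Tot\colon\Tw^-(\cat Q)\to\hproj^-(\cat Q)^{\hfp}$ is a quasi-equivalence. We give $\Tw^-(\cat Q)$ the resulting t-structure.
\item Every hfp module $M\in\D(\cat Q)_{\leq0}$ is the homotopy colimit of a sequence $(M_p)_{p\geq0}$ in $\D(\cat Q)_{\leq0}$ with two properties: each $M_p$ belongs to the triangulated subcategory generated by the representables, and the cone of $M_p\to M$ lies in $\D(\cat Q)_{\leq-p-1}$.
\item If $F\colon\cat Q\to\cat Q'$ is a quasi-equivalence, then $\Tw^-(F)$ is a t-exact quasi-equivalence.
\end{enumerate}
\end{coroll}

\begin{proof}
For strictly nonpositive $\cat Q$, parts (1) and (2) follow from Proposition \ref{prop:resolution} and (F1)--(F3). The equivalence of derived categories induced by a quasi-equivalence respects representables, the standard t-structure and the hfp condition. This gives (3). Applied to $\tau_{\leq0}\cat Q\to\cat Q$, it also gives (1) and (2) in general.
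\end{proof}

\section{Derived projectives}\label{sec:proj}

Let $\cat T$ be a triangulated category with a t-structure. An object $S$ is a \emph{derived projective} attached to a projective $P$ of the heart if $\cat T(S,-)\cong\cat T^\heartsuit(P,H^0(-))$. There are \emph{enough derived projectives} if the heart has enough projectives and such an $S$ exists for each of them.

\begin{lemma}\label{lem:orth}
An object $S$ is derived projective if and only if $\cat T(S,B)=0$ for all $B\in\cat T_{\leq-1}\cup\cat T_{\geq1}$. In that case $S\in\cat T_{\leq0}$, the projective to which it is attached is $H^0(S)$, and $H^0$ induces bijections
\begin{equation}\label{eq:dproj}
\cat T(S,A)\cong\cat T^\heartsuit(H^0(S),H^0(A)),\qquad A\in\cat T.
\end{equation}
Derived projectives are therefore closed under existing coproducts, and are preserved by any functor that has a t-exact right adjoint.
\end{lemma}

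\begin{proof}
The condition is necessary because such objects $B$ have $H^0(B)=0$. Assume that it holds. Then $S\in\cat T_{\leq0}$, and the maps
\[
\cat T(S,A)\leftarrow\cat T(S,\tau_{\leq0}A)\to\cat T(S,H^0(A))\leftarrow\cat T^\heartsuit(H^0(S),H^0(A))
\]
are bijective. For the outer two this holds by adjunction, and for the middle one because $\tau_{\leq-1}A$ and $(\tau_{\leq-1}A)[1]$ lie in $\cat T_{\leq-1}$. As $\cat T(S,B[\pm1])=0$ for $B$ in the heart, $\cat T(S,-)$ is exact on the heart. Hence $H^0(S)$ is projective. Any projective to which $S$ is attached corepresents the same functor on the heart, so it is isomorphic to $H^0(S)$. The last assertion is immediate from the vanishing condition.
\end{proof}

\begin{prop}\label{prop:hlc}
Let $\cat A$ be a pretriangulated dg-category with a t-structure that has enough derived projectives, and let $\cat Q=\DGProj(\cat A)$ be the full dg-subcategory they span. Put $YA=\cat A(-,A)|_{\cat Q}$.
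\begin{enumerate}
\item Each $YA$ is hfp, and $H^i(YA)=0$ if and only if $H^i(A)=0$.
\item $\cat Q$ is hlc and $H^0(\cat Q)$ is Karoubian.
\item If the t-structure is closed under countable coproducts, then $H^0(\cat Q)$ has countable coproducts.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cat T=H^0(\cat A)$. By \eqref{eq:dproj}, the cohomology functor identifies $H^0(\cat Q)$ with the category of projectives in $\cat T^\heartsuit$. That category is additive and Karoubian. It has weak kernels, obtained by covering kernels with projectives, so it is coherent. Under this identification, \eqref{eq:dproj} gives a natural isomorphism
\begin{equation}\label{eq:HY}
H^i(YA)\cong\cat T^\heartsuit(-,H^i(A)).
\end{equation}
A projective presentation of $H^i(A)$ yields a finite presentation of this module. Since there are enough projectives, the module vanishes only if $H^i(A)$ does. This is (1). Applying (1) to the objects of $\cat Q$, which lie in $\cat T_{\leq0}$, completes the proof of (2). Part (3) follows from Lemma \ref{lem:orth}.
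\end{proof}

\section{Construction, reconstruction and correspondence}

\subsection{Construction}

\begin{thm}\label{thm:construction}
Let $\cat Q$ be hlc, with $H^0(\cat Q)$ Karoubian. The t-structure on $\Tw^-(\cat Q)\approx\hproj^-(\cat Q)^{\hfp}$ is non-degenerate and right bounded, has heart $\fp(H^0(\cat Q))$, and has enough derived projectives. Up to isomorphism in the homotopy category, the derived projectives are the objects of $\cat Q$. If $H^0(\cat Q)$ has countable coproducts, the t-structure is closed under countable coproducts.
\end{thm}

\begin{proof}
The t-structure was obtained in Corollary \ref{cor:tot}. Its heart has enough projectives, and as $H^0(\cat Q)$ is Karoubian these are the modules $H^0(h_Q)$. The Yoneda lemma gives
\[
\D(\cat Q)(h_Q,M)\cong H^0(M)(Q)\cong\Hom(H^0(h_Q),H^0(M)),
\]
so $h_Q$ is the derived projective attached to $H^0(h_Q)$. Only the last assertion remains, and for it we may assume that $\cat Q$ is strictly nonpositive.

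We first make the coproducts of $\cat Q$ strict. A finitely presented $H^0(\cat Q)$-module sends coproducts to products, because representables do and products of vector spaces are exact. Applying this to the modules $H^i(h_Q)$ shows that
\begin{equation}\label{eq:coprod}
\cat Q\Big(\coprod_nQ_n,-\Big)\longrightarrow\prod_n\cat Q(Q_n,-)
\end{equation}
is a quasi-isomorphism. Hence the class of h-injective left modules which are quasi-isomorphic to some $\cat Q(Q,-)$ is closed under countable products.

Let $I$ be an h-injective resolution of the bimodule $\cat Q(-,-)$. Each $I(Q,-)$ belongs to this class, since evaluation at $Q$ has the exact left adjoint $h_Q\otimes_{\cat k}-$. Choose a small full dg-subcategory $\cat R$ of the class which contains the $I(Q,-)$ and is closed under countable products. By the Yoneda lemma, $Q\mapsto I(Q,-)$ is a quasi-equivalence $\cat Q\to\tau_{\leq0}(\cat R^{\op})$. By Corollary \ref{cor:tot}(3) we may replace $\cat Q$ with $\tau_{\leq0}(\cat R^{\op})$. Then countable coproducts can be chosen so that \eqref{eq:coprod} is an isomorphism of complexes, and the terms of a twisted complex may be regarded as objects of $\cat Q$.

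Now take countably many objects of the aisle. By Proposition \ref{prop:resolution} they can be represented by twisted complexes $(X^n,q^n)$ with terms in degrees $\leq0$. Let $X$ be the twisted complex with terms $X_i=\coprod_nX_i^n$ and with $q=\coprod_nq^n$, the coproducts being taken in $\cat Q$. It lies in the aisle. By \eqref{eq:matrix}, the inclusions $X^n\to X$ induce an isomorphism $\Hom(X,Z)\cong\prod_n\Hom(X^n,Z)$ for every twisted complex $Z$. So $X$ is the required coproduct.
\end{proof}

\begin{remark}
The first paragraph of the proof also describes the derived projectives of the unbounded category $\D(\cat Q)^{\hfp}$. In the body of \cite{GLV}, Theorem 7.1 further asserts that this unbounded category has countable coproducts if $H^0(\cat Q)$ does. That clause is absent from the main statements, Theorems 1.2--1.4, and we neither prove nor use it. The argument for it in \cite[Lemma 6.9]{GLV} treats a countable direct sum of representable modules as representable, which fails when infinitely many summands are nonzero. This is why the coproducts above are formed in $\cat Q$ and not among modules.
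\end{remark}

\subsection{Reconstruction}

\begin{thm}\label{thm:reconstruction}
Let $\cat A$ be a pretriangulated dg-category with a t-structure which is non-degenerate, right bounded, closed under countable coproducts and has enough derived projectives. Put $\cat Q=\DGProj(\cat A)$. Then $YA=\cat A(-,A)|_{\cat Q}$ defines a t-exact isomorphism in $\Hqe$ from $\cat A$ to $\hproj^-(\cat Q)^{\hfp}\approx\Tw^-(\cat Q)$.
\end{thm}

\begin{proof}
Write $\cat T=H^0(\cat A)$ and $\D=\D(\cat Q)$. By Proposition \ref{prop:hlc}(1), the exact functor $Y\colon\cat T\to\D$ is t-exact and takes values in $\D^-(\cat Q)^{\hfp}$. By non-degeneracy it also reflects isomorphisms, and $YA\in\D_{\leq0}$ implies $A\in\cat T_{\leq0}$. In view of (Q2), it suffices to show that $Y\colon\cat T\to\D^-(\cat Q)^{\hfp}$ is an equivalence.

Call $A\in\cat T$ \emph{good} if $Y\colon\cat T(A,B)\to\D(YA,YB)$ is bijective for all $B\in\cat T$. The objects of $\cat Q$ are good by the Yoneda lemma, and the good objects form a triangulated subcategory by the five lemma. As $Y$ is fully faithful on good objects, it maps them onto a triangulated subcategory of $\D$ containing the representables.

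\emph{We claim that every $M\in\D^-(\cat Q)^{\hfp}$ is isomorphic to $YA$ for some good $A$.} After a shift, $M\in\D_{\leq0}$. Take the sequence $(M_p)$ of Corollary \ref{cor:tot}(2), with its maps $m_p\colon M_p\to M$. By the previous paragraph we may identify it with the image under $Y$ of a sequence $(A_p)$ of good objects. These lie in $\cat T_{\leq0}$, so they have a coproduct, and hence a homotopy colimit $A$ with maps $a_p\colon A_p\to A$. The canonical map $c\colon\bigoplus_pYA_p\to Y(\coprod_pA_p)$ commutes with $1-\mu$, so it extends to a morphism of triangles
\[
\xymatrix@C=3.2em{
\bigoplus_pM_p\ar[r]^{1-\mu}\ar[d]_c&\bigoplus_pM_p\ar[r]\ar[d]_c&M\ar[r]\ar[d]^\eta&\bigoplus_pM_p[1]\ar[d]^{c[1]}\\
Y(\coprod_pA_p)\ar[r]^{Y(1-\mu)}&Y(\coprod_pA_p)\ar[r]&YA\ar[r]&Y(\coprod_pA_p)[1].
}
\]
In particular $\eta m_p=Y(a_p)$. Since the $A_p$ are good, $f\mapsto Y(f)c$ is a bijection from $\cat T(\coprod_pA_p,B)$ to $\D(\bigoplus_pM_p,YB)$ for every $B$. By the five lemma,
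\begin{equation}\label{eq:universal}
\cat T(A,B)\longrightarrow\D(M,YB),\qquad f\longmapsto Y(f)\eta,
\end{equation}
is bijective for every $B$.

This universal property forces $\eta$ to be invertible. Indeed, \eqref{eq:universal} and the goodness of $A_p$ identify the two maps
\[
a_p^*\colon\cat T(A,B)\to\cat T(A_p,B)\qquad\text{and}\qquad m_p^*\colon\D(M,YB)\to\D(M_p,YB).
\]
For $B\in\cat T_{>-p}$ the second is bijective, because $YB\in\D_{>-p}$ and the cone of $m_p$ lies in $\D_{\leq-p-1}$. So the first is bijective for all such $B$, which means that $\tau_{>-p}(a_p)$ is invertible. By \eqref{eq:HY}, the map $\eta m_p=Y(a_p)$ is then invertible on $H^i$ for $i>-p$. The same is true of $m_p$, and therefore of $\eta$. As $p$ is arbitrary, $\eta$ is an isomorphism. Now \eqref{eq:universal} says that $A$ is good, and the claim is proved.

The claim shows that $Y$ is essentially surjective. Given $B\in\cat T$, it also provides an isomorphism $YA\to YB$ with $A$ good. This isomorphism is $Y(f)$ for some $f\colon A\to B$, and $f$ is invertible because $Y$ reflects isomorphisms. Thus every object is good, that is, $Y$ is fully faithful.
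\end{proof}

\subsection{The correspondence}

We dualise the definitions of the introduction. The objects of $\Hqe^{\mathrm{DGProj}}$ are the hlc dg-categories with Karoubian $H^0$. Its morphisms are those $F\colon\cat Q\to\cat Q'$ in $\Hqe$ for which every module $H^0(\cat Q')(F(-),Q')$ is finitely presented. Since restriction is exact and $\fp$ is closed under cokernels, this is equivalent to the condition
\begin{equation}\label{eq:res}
\text{restriction along $H^0(F)$ sends $\fp(H^0(\cat Q'))$ into $\fp(H^0(\cat Q))$,}
\end{equation}
which is visibly stable under composition.

The objects of $\Hqe^{\mathrm{t-}}$ are the pretriangulated dg-categories with a non-degenerate right bounded t-structure having enough derived projectives. Its morphisms are those morphisms in $\Hqe$ which admit a t-exact right adjoint. In both categories, a subscript $\oplus$ selects the objects satisfying the relevant condition on countable coproducts.

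Let $T\colon\cat A\to\cat B$ be a morphism in $\Hqe^{\mathrm{t-}}$, with right adjoint $G$. By Lemma \ref{lem:orth} and (Q1), it restricts to a unique morphism $\DGProj(\cat A)\to\DGProj(\cat B)$ in $\Hqe$. On $\DGProj(\cat A)$ we have $H^0(\cat B)(T(-),Q')\cong H^0(YGQ')$, which is finitely presented by Proposition \ref{prop:hlc}(1). So restriction is a functor
\[
\DGProj\colon\Hqe^{\mathrm{t-}}\to\Hqe^{\mathrm{DGProj}}.
\]
Theorem \ref{thm:construction} identifies $\DGProj(\Tw^-(\cat Q))$ with $\cat Q$ in $\Hqe$.

\begin{prop}\label{prop:bijection}
For $\cat Q,\cat Q'\in\Hqe^{\mathrm{DGProj}}$, restriction is a bijection
\[
\Hqe^{\mathrm{t-}}(\Tw^-(\cat Q),\Tw^-(\cat Q'))\longrightarrow\Hqe^{\mathrm{DGProj}}(\cat Q,\cat Q').
\]
Its inverse sends the class of a dg-functor $F$ to the class of $\Tw^-(F)$.
\end{prop}

\begin{proof}
We may assume that $\cat Q$ and $\cat Q'$ are strictly nonpositive.

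\emph{Surjectivity.} Let $F$ be a dg-functor satisfying \eqref{eq:res}. Then $\Tw^-(F)=\Ind_F$ restricts to $F$, and
\[
\Hom(\Ind_FX,Z)\cong\Hom(X,\Res_FZ)
\]
for $X\in\Tw^-(\cat Q)$ and $Z\in\Tw^-(\cat Q')$. By \eqref{eq:res} the module $\Res_FZ$ is hfp, so it is quasi-isomorphic to a twisted complex. As twisted complexes are h-projective, the right-hand side is quasi-representable as a functor of $X$. By (Q3), $\Tw^-(F)$ has a right adjoint. On $H^0$ this adjoint is $\Res_F$, which is t-exact.

A general morphism has the form $Fu^{-1}$, with $u$ a quasi-equivalence. After truncating the common source of $F$ and $u$, we may assume that it is strictly nonpositive. By Corollary \ref{cor:tot}(3), $\Tw^-(u)$ is invertible in $\Hqe^{\mathrm{t-}}$, and $\Tw^-(F)\Tw^-(u)^{-1}$ restricts to $Fu^{-1}$.

\emph{Injectivity.} Use (Q2) to represent a morphism $T$ by a dg-functor $N\colon\Tw^-(\cat Q)\to\Cdg(\cat Q')$, and put $N_0=N|_{\cat Q}$. Since $X(Q)=\Hom(h_Q,X)$, there is a dg-natural map
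\[
\theta_X\colon X\otimes_{\cat Q}N_0\longrightarrow N(X),\qquad x\otimes n\longmapsto N(x)(n).
\]
Its cone $K(X)$ is a dg-functor of $X$, and so induces an exact functor to $\D(\cat Q')$. This functor vanishes on representables, hence on each $\sigma_{\geq-p}X$ by (F1). Therefore
\begin{equation}\label{eq:wayout}
K(X)\cong K(X/\sigma_{\geq-p}X)\quad\text{in }\D(\cat Q').
\end{equation}

Suppose that $Z$ has terms in degrees $\leq m$. As $T$ is left adjoint to a t-exact functor, it preserves the left aisles, so $N(Z)\in\D(\cat Q')_{\leq m}$. The module $Z\otimes_{\cat Q}N_0$ lies there too, being a union of finite iterated extensions of the modules $N(Z_i)[-i]$ with $i\leq m$. Hence $K(Z)\in\D(\cat Q')_{\leq m}$. By (F2) and \eqref{eq:wayout}, $K(X)$ lies in $\D(\cat Q')_{\leq-p-1}$ for every $p$, so it is acyclic.

Thus $N$ is quasi-isomorphic to $-\otimes_{\cat Q}N_0$. Since twisted complexes are semi-free, the quasi-isomorphism class of the latter depends only on that of $N_0$. By (Q2), $T$ is determined by its restriction to $\cat Q$.
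\end{proof}

\begin{thm}\label{thm:correspondence}
The construction $\Tw^-$ is a fully faithful functor $\Hqe^{\mathrm{DGProj}}\to\Hqe^{\mathrm{t-}}$. It restricts to an equivalence $\Hqe^{\mathrm{DGProj}}_\oplus\simeq\Hqe^{\mathrm{t-}}_\oplus$, whose inverse is $\DGProj$.
\end{thm}

\begin{proof}
The bijections of Proposition \ref{prop:bijection} respect identities and composition. Their inverses therefore make $\Tw^-$ a fully faithful functor with $\DGProj\circ\Tw^-\cong\mathrm{id}$. Both functors preserve the subcategories marked $\oplus$, by Theorem \ref{thm:construction} and Proposition \ref{prop:hlc}(3). On these subcategories $\Tw^-$ is essentially surjective by Theorem \ref{thm:reconstruction}. So it is an equivalence there, and its left inverse $\DGProj$ is an inverse.
\end{proof}

\end{document}
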